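# An explicit and asymptotically optimal modulus of continuity for entropy rate in the $\bar f$-pseudometric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downarowicz, Kwietniak and Łącka proved that entropy rate is uniformly continuous in the $\bar f$-pseudometric. We give an explicit modulus $G_q(\varepsilon)$, valid for every alphabet size $q$ and every distance $\varepsilon$, with no ergodicity assumption. We show that the optimal modulus is $G_q(\varepsilon)-(c_q+o(1))\varepsilon^{q-1/2}$ as $\varepsilon\to0$, with an explicit constant $c_q>0$. For fixed $\varepsilon<1$, the bound $G_q(\varepsilon)$ is optimal up to an error exponentially small in $q$.

## 1. Introduction

Let $\Sigma$ be an alphabet of $q\ge2$ letters. Logarithms are natural, $h_2$ is the binary entropy function, and $h(\mu)$ is the entropy rate of a stationary law $\mu$.

Write $L(w,w')$ for the length of a longest common subsequence of two words. For words of length $n$ put $\bar f_n=1-L/n$. For infinite sequences, $\bar f$ is the upper limit of $\bar f_n$ on their prefixes. The optimal modulus of continuity of entropy rate is
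$$\omega_q(\varepsilon)=\sup\{|h(\mu)-h(\nu)|:\ x,x'\text{ frequency-typical for }\mu,\nu,\ \ \bar f(x,x')\le\varepsilon\}.$$

### Previous results

Continuity of entropy in $\bar f$ for ergodic processes appears in Ornstein, Rudolph and Weiss [8, Prop. 3.4]. The main theorem of Downarowicz, Kwietniak and Łącka [5] states that $\omega_q(\varepsilon)\to0$ as $\varepsilon\to0$. Working with a uniformly equivalent pseudometric, they obtain the modulus
$$4h_2(\varepsilon)+\frac{2h_2(\varepsilon)}{1-\varepsilon}+8\varepsilon\log q\sim6\varepsilon\log(1/\varepsilon).$$
Their version for the distance between processes [5, Thm. 1.4] assumes ergodicity.

The related combinatorial problem is to bound the size of $\bar f_n$-balls. By Levenshtein's formula for the number of supersequences (see [10]), a ball of radius $t/n$ has at most $\binom nt\sum_{i\le t}\binom ni(q-1)^i$ elements. For small radius $\varepsilon$ this gives the exponent $2h_2(\varepsilon)+\varepsilon\log(q-1)$. Replacing $\binom nt$ by the exact maximal number of subsequences [6] lowers the exponent only by $O(\varepsilon^q)$. Bar-Lev, Etzion and Yaakobi [2] determined the largest ball for $t=1$.

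For Ornstein's $\bar d$, Fano's inequality gives the sharp modulus. I know of no earlier counterpart for $\bar f$.

### New results

Define
$$G_q(\varepsilon)=\inf_{0<s\le\sqrt q-1}\Big\{2\log(1+s)+\varepsilon\log\frac{q-1-2s}{s^2}\Big\}.\tag{1}$$
The endpoint $s=\sqrt q-1$ gives $G_q\le\log q$. For $0<\varepsilon\le1-q^{-1/2}$, the choice $s=\varepsilon/(1-\varepsilon)$ gives
$$G_q(\varepsilon)\le2h_2(\varepsilon)+\varepsilon\log\Big(q-1-\frac{2\varepsilon}{1-\varepsilon}\Big).\tag{2}$$

**Theorem 1.** *Let $(X^n,Y^n)$ be pairs of random words of length $n$, with $n$ running through an infinite set. Suppose that their expected block frequencies converge to stationary laws $\mu$ and $\nu$, and that $\limsup\mathbb E\bar f_n(X^n,Y^n)\le\varepsilon\le1$. Then*
$$|h(\mu)-h(\nu)|\le G_q(\varepsilon).$$
*In particular $\omega_q\le G_q$. Moreover, for every $n$, every $\bar f_n$-ball of radius $\varepsilon$ has at most $e^{nG_q(\varepsilon)}$ elements.*

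For typical sequences, it therefore suffices that $\liminf\bar f_n\le\varepsilon$. Applied to couplings of marginals, Theorem 1 removes ergodicity from [5, Thm. 1.4]. It covers both the coupling and the joining definitions of the distance between processes, which are not equivalent [11].

**Theorem 2.** *(a) For every fixed $q\ge2$, as $\varepsilon\to0$,*
$$\omega_q(\varepsilon)=G_q(\varepsilon)-(c_q+o(1))\,\varepsilon^{q-1/2},$$
*where $c_q>0$ is given by*
$$c_q^2=2\Bigg(\sum_{b=0}^{q-2}\frac{\binom{q-1}{b}\binom{q-1}{b+1}}{(q-1)^{b+1}}\Bigg)\Bigg(\sum_{b=1}^{q-1}\frac{\binom{q-1}b^2}{(q-1)^b}\Bigg).$$

*(b) For every fixed $0<\varepsilon<1$,*
$$\limsup_{q\to\infty}\big(G_q(\varepsilon)-\omega_q(\varepsilon)\big)^{1/q}\le\sqrt\varepsilon .$$

For example,
$$\begin{aligned}
\omega_2(\varepsilon)&=2h_2(\varepsilon)-\sqrt2\,\varepsilon^{3/2}+o(\varepsilon^{3/2}),\\
\omega_3(\varepsilon)&=2h_2(\varepsilon)+\varepsilon\log2-\varepsilon^2-\tfrac{3\sqrt3}{2}\,\varepsilon^{5/2}+o(\varepsilon^{5/2}),\\
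\omega_q(\varepsilon)&=2h_2(\varepsilon)+\varepsilon\log(q-1)-\tfrac{2}{q-1}\,\varepsilon^2+O(\varepsilon^3)\qquad(q\ge4).
\end{aligned}$$
For fixed $q$ and $\varepsilon$ we obtain a variational formula for $\omega_q(\varepsilon)$ (Proposition 5), but not a closed form.

**Sources of ideas.** The Bernoulli boundary in Section 2 is modelled on stationary Hammersley processes [1, 4]. Bukh and Cox [3] used a related particle system for periodic words. The sequence in Section 7 combines the balanced alternating words of [2] with Pansiot's coding [9]. The proofs use no results from these papers.

## 2. An identity for common subsequences

Fix an infinite sequence $x=x_1x_2\cdots$. For any sequence we write $x(i,k]=x_{i+1}\cdots x_k$, and $x_I$ denotes the subsequence at the positions in $I$. For a finite word $y$ put
$$L_y(i)=L(x(0,i],y),\qquad \eta_i=L_y(i)-L_y(i-1)\in\{0,1\}.$$
Appending a letter $a$ gives
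$$L_{ya}(l)=\max\big(\{L_y(l)\}\cup\{L_y(k)+1:\ k<l,\ x_{k+1}=a\}\big).\tag{3}$$
For $z\ge1$ and $0<\kappa<1$ define
$$\pi(y,i)=\kappa^iz^{L_y(i)},\qquad\psi(y)=\sum_{i\ge0}\pi(y,i),\qquad\Psi_j=\sum_{|y|=j}\psi(y).$$

We mostly use parameters $u,v>0$ with $uv<1$, and set
$$z=\frac1{uv},\qquad\kappa=\frac{u(1+v)}{1+u},\qquad K=q+u(z-1),\qquad\rho=\frac{\sqrt u+\sqrt v}{\sqrt{(1+u)(1+v)}}<1.$$
The map $(u,v)\mapsto(z,\kappa)$ is a homeomorphism onto $\{z>1,\ 1/z<\kappa<1\}$.

Let $\xi_1,\xi_2,\dots$ be independent bits with $\mathbb P(\xi_i=0)=u/(1+u)$, so that $\mathbb Ez^{-\xi_i}=\kappa$. Given $y$, define
$$W(i)=\sum_{l\le i}(\eta_l-\xi_l),\qquad M=\max_{i\ge0}W(i),\qquad\Gamma=\{i\ge0:\ W(i)=M,\ \xi_{i+1}=0\}.$$
Almost surely $W(i)\to-\infty$. Put
$$D=|\Gamma|-|\{x_{i+1}:i\in\Gamma\}|,\qquad\varphi(y)=\mathbb Ez^M,\qquad\Lambda(y)=\frac{z-1}K\,\mathbb E[z^MD],$$
$$\Phi_j=\sum_{|y|=j}\varphi(y),\qquad\lambda_j=\frac1{\Phi_j}\sum_{|y|=j}\Lambda(y)\ge0 .$$

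**Lemma 3.** *We have $\Phi_0=1$ and $\Phi_{j+1}=K(1-\lambda_j)\Phi_j$. In particular $\Phi_j\le K^j$.*

*Proof.* For the empty word, $M=0$. By (3), appending $a$ raises $M$ by one if $a=x_{i+1}$ for some $i\in\Gamma$, and otherwise leaves $M$ unchanged. Hence
$$\sum_a\varphi(ya)=q\varphi(y)+(z-1)\,\mathbb E\big[z^M(|\Gamma|-D)\big].$$

Changing $\xi_{i+1}$ from $0$ to $1$ lowers $W(l)$ by one for all $l>i$. This change maps the event $\{i\in\Gamma\}$ bijectively onto the event that $i$ is the last maximiser of $W$. It preserves $M$ and divides probabilities by $u$. Summing over $i$ gives $\mathbb E[z^M|\Gamma|]=u\varphi(y)$.

Thus $\sum_a\varphi(ya)=K(\varphi(y)-\Lambda(y))$. Now sum over $y$. ∎

Call $(i,k)$ a *repeat of gap $k-i$* if $i<k$ and $x_{i+1}=x_{k+1}$. Put
$$\ell(y,i,k)=\frac{z-1}K\,\mathbb E[z^M;\ i,k\in\Gamma].$$
The variable $D$ counts the $i\in\Gamma$ that begin a repeat $(i,k)$ with $k\in\Gamma$. So if $\mathcal F$ is a family of repeats in which each left endpoint occurs at most $r$ times, then
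$$\frac1r\sum_{\mathcal F}\ell(y,i,k)\le\Lambda(y)\le\sum_{\text{all repeats}}\ell(y,i,k).\tag{4}$$

**Lemma 4.** *We have $\pi(y,i)\le\varphi(y)\le\psi(y)\le\frac{1+\rho}{1-\rho}\varphi(y)$, and*
$$\ell(y,i,k)\le\rho^{k-i}\sqrt{\pi(y,i)\pi(y,k)}.\tag{5}$$

*Proof.* Put $Z_i=z^{W(i)}$. Since $\mathbb Ez^{-\xi_1/2}=\rho\sqrt\kappa$, independence gives
$$\mathbb E\sqrt{Z_iZ_k}=\rho^{|k-i|}\sqrt{\pi(y,i)\pi(y,k)}.$$
The case $k=i$ yields the first two inequalities. The third follows from Cauchy–Schwarz:
$$\psi(y)^2\le\Big(\mathbb E\Big[z^{M/2}\sum_i\sqrt{Z_i}\Big]\Big)^2\le\varphi(y)\sum_{i,k}\mathbb E\sqrt{Z_iZ_k}\le\varphi(y)\frac{1+\rho}{1-\rho}\psi(y).$$
If $i,k\in\Gamma$, then $z^M=\sqrt{Z_iZ_k}$ and $\xi_{k+1}=0$. The event $\xi_{k+1}=0$ is independent of $(Z_i,Z_k)$ and has probability at most $u$. Since $(z-1)/K\le1/u$, we get (5). ∎

## 3. A variational formula and the proof of Theorem 1

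For $z\ge1$ and $0<\kappa<1$ let
$$P(z,\kappa)=\limsup_{j\to\infty}\frac1j\log\sup_x\Psi_j,\qquad F_\varepsilon(z,\kappa)=P(z,\kappa)-\log\kappa-(1-\varepsilon)\log z .$$
Both are finite convex functions of $(\log z,\log\kappa)$.

**Proposition 5.** *Under the hypotheses of Theorem 1, $|h(\mu)-h(\nu)|\le\inf F_\varepsilon$. For $0<\varepsilon<1$ we have $\omega_q(\varepsilon)=\inf F_\varepsilon$.*

*Proof. Upper bound.* Fix $\delta>0$. Choose $k$ and a strictly positive Markov kernel $Q(a\mid w)$, $w\in\Sigma^k$, such that
$$-\sum_{w,a}\mu[wa]\log Q(a\mid w)\le h(\mu)+\delta.$$

Take an optimal matching of $X^n$ with $Y^n$. Let $t(l)$ be the partner of the last matched position $\le l$ of $Y^n$, or $0$ if there is none. Fix $j$, let $J$ be independent and uniform on $\{0,\dots,n-j\}$, and set
$$V=Y^n(J,J+j],\qquad U=X^n(t(J),t(J+j)].$$
Each position of $X^n$ lies in $U$ for at most $j$ values of $J$. All but at most $2j$ matched pairs lie in $(U,V)$ for exactly $j$ values of $J$. So, as $n\to\infty$,
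$$\mathbb E|U|\le j+o(1),\qquad\mathbb EL(U,V)\ge(1-\varepsilon)j-o(1),$$
and the law of $V$ tends to the $j$-marginal of $\nu$.

We have $H(|U|)\le1+\log(1+\mathbb E|U|)$. Given $|U|$, apply Gibbs' inequality with the law that chooses the first $k$ letters uniformly and the others by $Q$. This gives
$$H(U)\le1+\log(1+j)+k\log q+j(h(\mu)+\delta)+o(1).$$
Gibbs' inequality with weights $z^{L(U,y)}$ on $y\in\Sigma^j$ gives
$$H(V\mid U)\le\log\sup_x\Psi_j-\mathbb E|U|\log\kappa-\mathbb EL(U,V)\log z .$$
Use $H(V)\le H(U)+H(V\mid U)$, divide by $j$, and let $n\to\infty$, $j\to\infty$ and $\delta\to0$ in that order. We obtain $h(\nu)-h(\mu)\le F_\varepsilon(z,\kappa)$. The roles of $\mu$ and $\nu$ are symmetric.

*Lower bound.* For $0\le\gamma\le\min(\alpha,1)$ define
$$\beta(\alpha,\gamma)=\sup_{j\ge1,\ |w|\le\alpha j}\ \frac1j\log\#\{y\in\Sigma^j:L(w,y)\ge\gamma j\}.$$
First, $\beta(1,1-\varepsilon)\le\omega_q(\varepsilon)$. To see this, pad $w$ to length $j$ and concatenate independent uniform elements of the set $\mathcal Y$ being counted. Almost surely the result is frequency-typical for a process of entropy rate $j^{-1}\log|\mathcal Y|$. It is within $\bar f$-distance $\varepsilon$ of the periodic sequence $w^\infty$.

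Next, $\beta$ is midpoint concave: from $(w,j)$ and $(w',j')$, form $(w^{j'}w'^{\,j},2jj')$ and concatenate the corresponding words $y$. On the interior of its domain $\beta$ is bounded, and hence concave. It is nondecreasing in $\alpha$ and nonincreasing in $\gamma$. A supporting plane at $(1,1-\varepsilon)$ therefore gives $0<\kappa_0\le1\le z$ with
$$\beta(\alpha,\gamma)+\alpha\log\kappa_0+\gamma\log z\le\theta:=\beta(1,1-\varepsilon)+\log\kappa_0+(1-\varepsilon)\log z .$$
Midpoint concavity extends this inequality to the boundary of the domain.

For $\kappa<\kappa_0$, group the terms of $\Psi_j$ by $i$ and $L_y(i)$. This gives $\Psi_j\le(j+1)e^{j\theta}/(1-\kappa/\kappa_0)$, so $P(z,\kappa)\le\theta$. Letting $\kappa\uparrow\kappa_0$ yields $\inf F_\varepsilon\le\beta(1,1-\varepsilon)$. ∎

Put $\Delta(u,v)=\log K-P(z,\kappa)$. Lemmas 3 and 4 give $\Delta\ge0$. In the coordinates $(u,v)$,
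$$F_\varepsilon=F^0_\varepsilon-\Delta,\qquad F_\varepsilon^0(u,v)=\log\frac{(1+u)(1+(q-u)v)}{1+v}-\varepsilon\log(uv).\tag{6}$$
On the curve
$$u=s,\qquad v=\frac s{q-1-2s},\qquad0<s<\sqrt q-1,\tag{7}$$
the function $F^0_\varepsilon$ equals the expression in braces in (1).

*Proof of Theorem 1.* The entropy bound follows from Proposition 5, (6) and (7). For the ball bound, let $x$ begin with the centre of the ball. Then $\sum_{|y|=n}\pi(y,n)\le\Phi_n\le K^n$, and each word of the ball contributes at least $\kappa^nz^{(1-\varepsilon)n}$. So the ball has at most $e^{nF^0_\varepsilon}$ elements. Optimise along (7). ∎

*Remark.* The expression in (1) has positive derivative at $s=\sqrt q-1$ when $\varepsilon<(1-q^{-1/2})^2$. Balls of such radii thus have exponentially small density. Consequently the Chvátal–Sankoff constant is at most $2/\sqrt q-1/q$ for every $q$, in agreement with its asymptotic value $2/\sqrt q$ [7].

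## 4. Proof of Theorem 2

**Lemma 6.** *Let $0<\varepsilon<1$, let $\mathcal R\subset\{u,v>0,\ uv<1\}$ be a compact rectangle, and put $\delta=\sup_{\mathcal R}\Delta$. Suppose that some $p_0\in\mathcal R$ satisfies $\min_{\partial\mathcal R}F^0_\varepsilon>F^0_\varepsilon(p_0)+\delta$. Then $\omega_q(\varepsilon)\ge G_q(\varepsilon)-\delta$.*

*Proof.* On $\partial\mathcal R$ we have $F_\varepsilon>F_\varepsilon(p_0)$. Convexity in $(\log z,\log\kappa)$ then gives
$$\omega_q(\varepsilon)=\inf_{\mathcal R}F_\varepsilon\ge\min_{\mathcal R}F^0_\varepsilon-\delta.$$
The last minimum is attained at an interior critical point. Since
$$(u\partial_u-v\partial_v)F^0_\varepsilon=(1-uv)\Big(\frac1{1+qv-uv}-\frac1{(1+u)(1+v)}\Big),$$
every critical point lies on (7). There $F^0_\varepsilon\ge G_q(\varepsilon)$. ∎

*Proof of Theorem 2(b).* Let $x$ run periodically through all $q$ letters. Every repeat then has gap divisible by $q$, so (4) and Lemma 4 give
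$$\lambda_j\le\frac{1+\rho}{1-\rho}\cdot\frac{\rho^q}{1-\rho^q}.$$
Take $u=t_1$ and $v=t_2/q$, with $(t_1,t_2)$ in a small fixed square centred at $t_1=t_2=\varepsilon/(1-\varepsilon)$. Uniformly on this square, $\rho\to\sqrt{t_1/(1+t_1)}$, so $\Delta=O(\rho^q)$ by Lemma 3. Also
$$F_\varepsilon^0=\varepsilon\log q+\sum_{i=1}^2\big(\log(1+t_i)-\varepsilon\log t_i\big)+O(1/q).$$
The sum has its unique minimum at the centre, so Lemma 6 applies for large $q$. At the centre $\rho\to\sqrt\varepsilon$. Shrinking the square proves (b). ∎

For part (a), put $a_b=\frac1{q-1}\binom{q-1}b\binom{q-1}{b+1}$ and
$$A=\sum_{b=0}^{q-2}a_b\,u^{q-1-b}v^b,\qquad B=\sum_{b=1}^{q-1}\binom{q-1}b^2u^{q-b}v^b .$$
Sections 5–7 prove the following.

**Proposition 7.** *Fix $q$ and $C>1$. As $\varepsilon\to0$, uniformly for $u,v\in[\varepsilon/C,C\varepsilon]$,*
$$\Delta(u,v)=(1+o(1))\sqrt{2AB}.$$

*Proof of Theorem 2(a).* By (2), $G_q(\varepsilon)\to0$. Both terms in (1) are nonnegative, so a minimiser $s$ tends to $0$. It satisfies
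$$\varepsilon=\frac{s(q-1-2s)}{(1+s)(q-1-s)},$$
and hence $s=\varepsilon+O(\varepsilon^2)$. The corresponding point of (7) has $u\sim\varepsilon$ and $v\sim\varepsilon/(q-1)$, so $\sqrt{2AB}\sim c_q\varepsilon^{q-1/2}$. Evaluating (6) there proves the upper bound on $\omega_q$.

For the lower bound take $u=\varepsilon t_1$ and $v=\varepsilon t_2/(q-1)$, with $(t_1,t_2)$ in a small fixed square centred at $(1,1)$. On this square,
$$F^0_\varepsilon=\varepsilon\log\frac{q-1}{\varepsilon^2}+\varepsilon\sum_{i=1}^2(t_i-\log t_i)+O(\varepsilon^2),\qquad\Delta=O(\varepsilon^{3/2}).$$
So Lemma 6 applies for small $\varepsilon$. Use Proposition 7 and then shrink the square. ∎

The inequality $2\log(1+s)-2\varepsilon\log s\ge2h_2(\varepsilon)$, the estimate $s=\varepsilon+O(\varepsilon^2)$ and (2) also give
$$G_q(\varepsilon)=2h_2(\varepsilon)+\varepsilon\log(q-1-2\varepsilon)+O(\varepsilon^3).$$
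This yields the examples in the introduction.

## 5. Estimates for small parameters

From now on $q$ and $C$ are fixed as in Proposition 7, and $\varepsilon$ is small. All estimates are uniform in $x$, in the words and in the indices. Put $T=\lceil\varepsilon^{-2/3}\rceil$. We have
$$\kappa=u(1+O(\varepsilon)),\quad K^{-1}=v(1+O(\varepsilon)),\quad\kappa z/K=1+O(\varepsilon),\quad\rho=O(\sqrt\varepsilon).$$
Also $A\asymp\varepsilon^{q-1}$ and $B\asymp\varepsilon^q$.

A *mark at time $j$* is a pair $(y,i)$ with $|y|=j$. Its *mass* is $m(y,i)=\pi(y,i)/\Phi_j$. By Lemma 4, the total mass at each time lies between $1$ and $1+O(\sqrt\varepsilon)$.

Call $(y,i)$ *tame* if $\pi(y,l)\le\varepsilon^{-q}2^{|l-i|}\pi(y,i)$ for all $l$. The other marks at a given time have total mass at most
$$\sum_{y,i,l}\varepsilon^q2^{-|l-i|}m(y,l)=O(\varepsilon^q).$$

For a binary word $\sigma$, let $|\sigma|_0$ be its number of zeros. Let $N(\sigma)$ count the binary words of the same length that begin with $0$ and whose partial sums are at least those of $\sigma$, with equality at the end. Then $N(\sigma)\ge1$ if $\sigma$ begins with $0$, and $N(\sigma)=0$ otherwise. The reflection principle for two non-crossing lattice paths gives the Narayana numbers:
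$$\sum_{\substack{|\sigma|=q-1\\ \sigma\text{ has }b\text{ ones}}}N(\sigma)=\binom{q-2}b^2-\binom{q-2}{b-1}\binom{q-2}{b+1}=a_b.\tag{8}$$

**Lemma 8.** *Let $i<k$ and $\sigma=\eta(i,k]$. Then*
$$\ell(y,i,k)\le\pi(y,i)\,N(\sigma)\,u^{|\sigma|_0}.$$
*Suppose that $k-i\le2q$, that $\eta_{k+1}=0$, and that $(y,i)$ or $(y,k)$ is tame. Then the reverse inequality holds up to a factor $1-O(\varepsilon)$.*

*Proof.* The event $\{i,k\in\Gamma\}$ is the intersection of three events:

1. $W(l)\le W(i)$ for all $l<i$;
2. $\xi(i,k]$ is counted by $N(\sigma)$, and $\xi_{k+1}=0$;
3. $W(l)\le W(k)$ for all $l>k$.

On this event $M=W(i)$. Tilt the law of $\xi$ by $z^{W(i)}/\pi(y,i)$. The bits stay independent. The first $i$ bits now equal $1$ with probability $v/(1+v)$, and the others keep their law. Event 2 has probability $N(\sigma)u^{|\sigma|_0+1}(1+u)^{-(k-i+1)}$. Since $1-O(\varepsilon)\le u(z-1)/K\le1$, the upper bound follows.

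For the lower bound we show that, given event 2, events 1 and 3 fail with probability $O(\varepsilon)$. As $l$ increases by one, $\pi(y,l)$ is multiplied by $\Theta(\varepsilon)$ at a zero of $\eta$ and by $\Theta(1/\varepsilon)$ at a one. Tameness therefore implies that $\eta(i-n,i]$ has at least $n/3-O(1)$ ones, and that $\eta(k+1,k+1+n]$ has at least $n/3-O(1)$ zeros.

We have $W(k+1)=W(k)$. So a failure requires, for some $n\ge1$, that $\xi$ has more ones than $\eta$ in the first interval or more zeros than $\eta$ in the second. Each such bit has probability $O(\varepsilon)$. The failure probability is thus at most
$$2\sum_{n\ge1}2^n\,O(\varepsilon)^{\max(1,\,n/3-O(1))}=O(\varepsilon).\qquad∎$$

Apply (4), using Lemma 8 for gap $1$ and (5) for larger gaps. This gives $\lambda_j=O(\varepsilon)$, and hence
$$\Phi_{j+t}=(1+O(t\varepsilon))K^t\Phi_j\qquad(0\le t\le2T).\tag{9}$$
The map $S(y,i)=(yx_{i+1},i+1)$ is injective, and by (3) it multiplies $\pi$ by $\kappa z$. Therefore
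$$m(S^t(y,i))=(1+O(t\varepsilon))\,m(y,i)\qquad(0\le t\le2T).\tag{10}$$

## 6. Proposition 7: the lower bound on $\Delta$

Here $x$ is arbitrary. We show that a repeat of gap less than $q$ contributes at least about $A$ to $\sum\lambda_j$, while a stretch of length $n$ without such repeats contributes at least about $Bn^2/2$.

Call $(y,i)$ *clean* if $i\ge q$ and $\eta(i-q,i+q]=1^q0^q$. Let $C_j$ be the mass of the clean marks at time $j$.

### Step 1. Most marks are clean unless $\lambda$ is large

We claim that
$$C_{j+q}\ge1-O(\sqrt\varepsilon)-O(\varepsilon^{1-q})\sum_{t=0}^{q-1}\lambda_{j+t}.\tag{11}$$

Call $(y,i)$ *regular* if $\pi(y,l)\le\varepsilon^{-1/2}\pi(y,i)$ whenever $|l-i|\le2q$. Irregular marks have mass $O(\sqrt\varepsilon)$. For a regular mark, each word $\eta(i,l]$ of length at most $2q$ has at least as many zeros as ones. Each word $\eta(l,i]$ of length at most $2q$ has at least as many ones as zeros. In particular $\eta_{i+1}=0$.

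A regular mark *collides* if there is a $k$ with $x_{k+1}=x_{i+1}$ and $\eta_{k+1}=0$ such that either

- $k>i$ and $\eta(i,k]$ has fewer than $q$ zeros, or
- $k<i$ and $\eta(k,i]$ has fewer than $q$ ones.

Regularity forces $|k-i|<2q$. If the mark is also tame, Lemma 8 shows that the repeat formed by $i$ and $k$ has $\ell\ge c\,\varepsilon^{q-1}\pi(y,i)$ for a constant $c>0$. In the second case this uses $\pi(y,k)u^{|\eta(k,i]|_0}\asymp\varepsilon^b\pi(y,i)$, where $b$ is the number of ones in $\eta(k,i]$.

Call a mark *bad* if it is irregular or collides. By (4), the bad marks at time $j$ have mass $O(\sqrt\varepsilon+\varepsilon^{1-q}\lambda_j)$. By (10), it now suffices to show that $S^q(y,i)$ is clean whenever none of $(y,i),\dots,S^{q-1}(y,i)$ is bad.

Consider one step from a mark that is not bad, and put $a=x_{i+1}$. By (3), $L_{ya}(l)>L_y(l)$ requires some $k<l$ with $x_{k+1}=a$ and $\eta(k,l]$ all zero.

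*Left of the mark.* Suppose $\eta(i-r,i]=1^r$ with $0\le r<q$. There is no collision, so $L_{ya}(i-r)=L_y(i-r)$. The new mark is therefore preceded by $r+1$ ones.

*Right of the mark.* Let $l$ be the position of the $q$-th zero after $i$, and put $d=L_y(l)-L_y(i)$. Regularity gives $d\le q$. If $d>0$, the absence of a collision gives $L_{ya}(l)=L_y(l)$, so the new value of $d$ is at most $d-1$. If $d=0$, then $L_{ya}(l+1)\le L_y(l)+1=L_{ya}(i+1)$, so $d$ remains $0$.

After $q$ steps the mark is clean. This proves (11).

### Step 2. Restarting at a clean mark

Let $(y_0,i_0)$ be clean and $k\ge i_0$. If $L(x(i_0,k],w)\ge\max(k-i_0,|w|)-q$, then
$$L_{y_0w}(k)=L_{y_0}(i_0)+L(x(i_0,k],w).\tag{12}$$
Indeed, the left side equals $\max_{l\le k}\{L_{y_0}(l)+L(x(l,k],w)\}$. By cleanness, the terms with $|l-i_0|\le q$ are at most the term $l=i_0$. The terms with $l<i_0-q$ are at most $L_{y_0}(i_0)+|w|-q$. The terms with $l>i_0+q$ are at most $L_{y_0}(i_0)+k-i_0-q$.

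### Step 3. Two families of continuations

Call a word *cyclic* if it has no equal letters at distance less than $q$. In a cyclic word, two letters are equal exactly when their distance is divisible by $q$.

Call $i$ a *defect* if $(i,i+p)$ is a repeat for some $p<q$ and the letters of $x(i,i+p]$ are distinct. If $[l,l+n)$ contains no defect, then $x(l,l+n]$ is cyclic, as one sees by considering a repeat of least gap.

Fix a clean mark $(y_0,i_0)$ at time $j$, and let $i_0\le i<i_0+T$.

*Type I.* Suppose $i$ is a defect of gap $p$. For $I\subset(i+1,i+p]$ with $|I|=b$, put
$$y=y_0\,x(i_0,i]\,x_I .$$
By (12), $L_y(i)=L_{y_0}(i_0)+i-i_0$, and $\eta(i,i+p+1]$ is the indicator of $I$. By (9), $m(y,i)=(1+o(1))v^bm(y_0,i_0)$. The sum over $I$ of $v^bN(\eta(i,i+p])u^{p-b}$ equals $A$ if $p=q-1$, by (8). If $p<q-1$, it is at least $u^p\ge A$.

*Type II.* Suppose $i_0\le c\le i-q$ and $x(c,i+q+1]$ is cyclic. Put $p=q$. For $I\subset(c+1,c+q]$ with $|I|=b\ge1$, put
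$$w=x_I\,x(c,i],\qquad y=y_0\,x(i_0,c]\,w .$$
The word $w$ contains $x(c,i]$ and is a subsequence of $x(c,i+q]$.

We also have $L(x(c,i+q-b],w)=i-c$. Otherwise some matching omits at most $q-b-1$ letters of the first word and at most $b-1$ letters of $w$. Any matched letter $x_l$ of the suffix $x(c,i]$ of $w$ would then be matched to a position in $[l+1,l+q-1]$, which cyclicity forbids. So all $i-c\ge q$ letters of this suffix are omitted, a contradiction.

Now (12) gives $L_y(i)=L_{y_0}(i_0)+i-i_0$ and $\eta(i,i+q+1]=0^{q-b}1^b0$. Again $m(y,i)=(1+o(1))v^bm(y_0,i_0)$. Since $N(0^{q-b}1^b)=\binom{q-1}b$, the sum over $I$ of $v^bN(\eta(i,i+q])u^{q-b}$ equals $B$.

*For fixed $j$, all these marks $(y,i)$ are distinct.* The index $i$ determines $p$, the least gap of a repeat beginning at $i$, and hence the type. The mark then determines $y_0=y(0,j]$, $b=L_y(i+p)-L_y(i)$ and $i_0=i+b-(|y|-j)$. In type II, $c$ is determined by the first disagreement between $y(j,|y|]$ and $x_{i_0+1}x_{i_0+2}\cdots$. Finally, $x_I$ determines $I$.

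### Step 4. Summation

Let $n_1$ be the number of defects in $[i_0,i_0+T)$, and $n_2$ the number of pairs $(c,i)$ of type II. Apply (4) with $r=1$ and Lemma 8, discarding the marks that are not tame. We get
$$\sum_{t=0}^{T+q-1}\lambda_{j+t}\ge(1-o(1))\sum_{\text{clean }(y_0,i_0)}m(y_0,i_0)\,(An_1+Bn_2)-O(T\varepsilon^q).$$

The defects split $[i_0,i_0+T)$ into $n_1+1$ possibly empty intervals of total length $T-n_1$. An interval of length $n$ supplies at least $(n-2q)_+^2/2$ pairs of type II. Put $A'=A-(2q+1)\sqrt{2AB}=(1-o(1))A$. The AM–GM inequality gives
$$A+\tfrac12B(n-2q)_+^2\ge(n+1)\sqrt{2A'B}.$$
Sum over the intervals and use $A=o(T\sqrt{AB})$. This gives $An_1+Bn_2\ge(1-o(1))T\sqrt{2AB}$, and so
$$\sum_{t=0}^{T+q-1}\lambda_{j+t}\ge(1-o(1))\,T\sqrt{2AB}\;C_j-O(T\varepsilon^q).$$

Average over $j<n$, use (11), and write $\bar\lambda=n^{-1}\sum_{j<n}\lambda_j$. Up to an error that vanishes as $n\to\infty$, uniformly in $x$,
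$$\bar\lambda\ge(1-o(1))\sqrt{2AB}-O\big(\varepsilon^{1-q}\sqrt{AB}\big)\,\bar\lambda .$$
The coefficient of $\bar\lambda$ on the right is $O(\sqrt\varepsilon)$. Since $\Phi_n\le K^ne^{-n\bar\lambda}$, Lemma 4 yields $\Delta\ge(1-o(1))\sqrt{2AB}$.

## 7. Proposition 7: the upper bound on $\Delta$

Put $R=\lceil\sqrt{2A/B}\,\rceil\asymp\varepsilon^{-1/2}$. Let $x$ begin with $q-1$ distinct letters. For $i\ge0$, set $x_{i+q}=x_{i+1}$ if $R\mid i$. Otherwise let $x_{i+q}$ be the unique letter missing from $x(i,i+q-1]$. This sequence has three properties.

- **(P1)** All repeats have gap at least $q-1$, and $(i,i+q-1)$ is a repeat exactly when $R\mid i$.
- **(P2)** If $l\equiv1\pmod R$, then $x_l\ne x_{l+q}$.
- **(P3)** Let $0<d<R$. An interval of indices $l$ on which $x_l=x_{l+d}$ has length less than $R+q$. If $q\nmid d$, its length is at most $d$.

Properties (P1) and (P2) follow directly from the definition. In (P3), an interval of length $R+q$ would translate a repeat of gap $q-1$ by $d$, contradicting (P1). If $q\nmid d$ and $x_l=x_{l+d}$, then $x(l-1,l+d]$ is not cyclic. Hence $l\in[i+q-d,i+1]$ for some multiple $i$ of $R$, which proves the last assertion.

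Fix $j\ge T$. By (4), $\lambda_j$ is at most the sum of $\ell(y,i,k)/\Phi_j$ over all words $y$ of length $j$ and all repeats $(i,k)$. Write $p=k-i$. By (5), the gaps $p\ge2q$ contribute $O(\varepsilon^q)$, so assume $p<2q$.

### Step 1. Pairs of optimal paths

Represent a matching of $x$ with $y$ by a lattice path through vertices $(l,t)$, where $t$ is time. Its steps are *deletions* $(1,0)$, *insertions* $(0,1)$ and *matches* $(1,1)$. A match is allowed when $x_{l+1}=y_{t+1}$. Deletions and insertions are called *edits*.

A *geodesic* for $(y,i)$ is a path from $(0,0)$ to $(i,j)$ with $L_y(i)$ matches. Its *tail* is the part starting at its first vertex of time $j-T$. That vertex defines a mark $(y_0,i_0)$ at time $j-T$. Initial segments of geodesics are optimal, so (9) gives
$$m(y,i)=(1+o(1))\,\kappa^{\#\text{deletions}}\,K^{-\#\text{insertions}}\,m(y_0,i_0),\tag{13}$$
where the edits are counted in the tail.

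Given $(y_0,i_0)$, a tail with $e$ edits and its inserted letters can be chosen in $O(T)^e$ ways. These choices determine $(y,i)$. Hence the marks having a geodesic with more than $6q$ edits in its tail have total mass $O((T\varepsilon)^{6q})=O(\varepsilon^{2q})$. By (5) and Cauchy–Schwarz, the triples $(y,i,k)$ involving such a mark contribute $O(\varepsilon^q)$. Discard them.

For each remaining triple choose geodesics $\gamma_1$ for $(y,i)$ and $\gamma_2$ for $(y,k)$, and list the edits of both tails chronologically. Define the *offset* as the value of $l-t$ on $\gamma_2$ minus its value on $\gamma_1$. It changes by $\pm1$ at each edit and ends at $p$, so its absolute value is at most $14q$.

Between edits both paths make matches, which give equalities $x_l=x_{l+d}$ with $d$ the current offset. Since $T/R\to\infty$, (P3) forces the tails to meet. Replace $\gamma_2$ by $\gamma_1$ up to their last common vertex. Both tails now start at the same mark $(y_0,i_0)$.

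### Step 2. Negligible triples

Let $e'$ be the number of edits on the common part of the tails. Let $e$ be the total number of edits on the two paths after it. Then $e\ge p$ and $e\equiv p\pmod2$.

Each of these $e$ edits is followed by a possibly empty run of simultaneous matches. Let $f$ be the number of these runs that are longer than $14q$. By (P3), each such run has length $O(R)$, and its offset is a nonzero multiple of $q$. At least $q$ edits precede the first such run, and at least two separate consecutive ones. Thus
$$e\ge q+2(f-1)\quad\text{if }f\ge1.\tag{14}$$

Given $(y_0,i_0)$, there are $O(T^{e'}R^f)$ triples with parameters $(p,e,e',f)$. This is because the times of the last $e$ edits are recovered from the run lengths by counting back from $j$. By (5) and (13), these triples contribute
$$O\big(\varepsilon^{(p+e-f)/2+e'/3}\big)\,m(y_0,i_0).$$
There are only $O(1)$ parameter values. By (P1), two cases remain.

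- Suppose $p\ge q$. If $f=0$, then $p+e\ge2q$. If $f\ge1$, then (14) gives $p+e-f\ge2q-1$, with equality only if $p=e=q$. So the contribution is $o(\varepsilon^{q-1/2})\,m(y_0,i_0)$ unless $p=e=q$ and $e'=0$.
- Suppose $p=q-1$. Then $R\mid i$, so $i_0+T$ is within $O(1)$ of a multiple of $R$. If $f\ge1$, parity improves (14) to $e\ge q+2f-1$. So the contribution is $o(\varepsilon^{q-1})\,m(y_0,i_0)$ unless $e=q-1$ and $e'=0$.

### Step 3. The main terms

It remains to treat $e=p\in\{q-1,q\}$ with $e'=0$. Every edit now raises the offset. So the tail of $\gamma_1$ has $b$ insertions and no deletions, and the tail of $\gamma_2$ has $p-b$ deletions and no insertions. Thus $i=i_0+T-b$, and $\eta(i,k]$ has $b$ ones. By Lemma 8 and (13), the triple contributes at most
$$(1+o(1))\,N(\eta(i,k])\,u^{p-b}v^b\,m(y_0,i_0).$$

The word $w=y(j-T,j]$ contains $x(i_0,i]$ as a subsequence and is itself a subsequence of $x(i_0,i+p]$. Composing the two embeddings sends each $l\in(i_0,i]$ to $l+d_l$. Here $x_l=x_{l+d_l}$, and $d_l\in[0,p]$ is nondecreasing in $l$. Each sequence $(d_l)$ allows at most $2^p$ words $w$.

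*Case $p=q-1$.* Since $R\mid i$, (P1) gives $d_i=0$, so every $d_l$ is $0$. Thus $w=x(i_0,i]\,x_I$ for some $I\subset(i,k]$ of size $b$. The partial sums of $\eta(i,k]$ are at least those of the indicator $\mathbf 1_I$, so $N(\eta(i,k])\le N(\mathbf 1_I)$. By (8), the contribution for this $b$ is at most
$$(1+o(1))\,a_b\,u^{q-1-b}v^b\;\mathbf 1\{R\mid i_0+T-b\}\;m(y_0,i_0).$$

*Case $p=q$.* If $b=q$, then $N(\eta(i,k])=0$. If $b=0$, there is only one word $w$, and it contributes $O(\varepsilon^q)\,m(y_0,i_0)$. Let $1\le b<q$, and let $r(i)\in[0,R)$ be the residue of $i-1$ modulo $R$.

By (P1), $d_l\in\{0,q-1,q\}$. If the value $q-1$ occurs, then (P1) and (P2) force it to occur only at $l=i-r(i)$. This determines $(d_l)$ and leaves $O(1)$ words.

Otherwise there is a $c$ such that $d_l=0$ for $l\le c$ and $d_l=q$ for $l>c$. By (P2), $i-c\le r(i)$. Then
$$w=x(i_0,c]\;x_I\;x(c+q,i+q],\qquad I\subset(c,c+q],\quad|I|=b .$$
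If $c<i$ and $c+1\in I$, the same word has this form with $c+1$ in place of $c$. So we may assume that $c=i$ or $c+1\notin I$. Hence there are at most $\binom{q-1}b\,r(i)+O(1)$ words $w$.

Since $N(\eta(i,k])\le\binom{q-1}b$, the contribution for this $b$ is at most
$$\Big[(1+o(1))\binom{q-1}b^2u^{q-b}v^b\;r(i_0+T-b)+O(\varepsilon^q)\Big]m(y_0,i_0).$$

### Step 4. Averaging

Steps 1–3 give
$$\lambda_j\le O(\varepsilon^q)+\sum_{|y_0|=j-T}\ \sum_{i_0}m(y_0,i_0)\,g(i_0),$$
where $g\ge0$ is $R$-periodic and does not depend on $j$. Its mean over a period is
$$(1+o(1))\Big(\frac AR+\frac{BR}2\Big)+o(\varepsilon^{q-1/2})=(1+o(1))\sqrt{2AB}.$$

For $j\ge T+R$, apply this bound at the times $j-t$ with $0\le t<R$. Move each mark forward to time $j-T$ by the injective map $S^t$. By (10),
$$\sum_{t=0}^{R-1}\lambda_{j-t}\le O(R\varepsilon^q)+(1+o(1))\sum_{|y|=j-T}\ \sum_im(y,i)\sum_{t=0}^{R-1}g(i-t)=(1+o(1))\,R\sqrt{2AB}.$$
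Since $\lambda_j=O(\varepsilon)$, we have $-\log(1-\lambda_j)=(1+o(1))\lambda_j$. Lemma 3 and $\Psi_j\ge\Phi_j$ now give $\Delta\le(1+o(1))\sqrt{2AB}$.

This completes the proof of Proposition 7, and with it the proof of Theorem 2. ∎
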